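\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Que}{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\title{Uncertainty Principle for distributions supported by sets\\ of zero $f$-Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobronravov determined when a set of zero Netrusov--Hausdorff capacity can support a non-zero distribution with Fourier transform in $L_{p,q}(\R^d)$, and asked what happens for sets of zero $f$-Hausdorff measure. We answer this question for all $2\leqslant p<\infty$, all $0<q\leqslant\infty$ and all gauges $f$. For $2<p,q<\infty$ such a distribution exists if and only if $\int_0^1(t^{2d/p}/f(t))^{q/(q-2)}\,dt/t=\infty$. We also sharpen the theorem on capacities to an exact condition on the numbers of covering balls, valid for every $q$. The examples obey sharp pointwise bounds with no logarithmic loss. This yields a version of the Ivashev-Musatov theorem for Hausdorff measures and a criterion for rearrangement invariant spaces.
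\end{abstract}

\section{Introduction}

A distribution whose Fourier transform decays quickly cannot live on a very small set. Statements of this kind are forms of the Uncertainty Principle (UP), see~\cite{HJ}. If the decay is measured in the Lorentz space $L_{p,q}(\R^d)$, the critical dimension of the support is
\[
\alpha=\frac{2d}{p}.
\]
Dobronravov described the critical case by means of the Netrusov--Hausdorff capacities $\mathcal H_{\alpha,\beta}$, which are defined in Subsection~\ref{Results}.

\begin{Th}[Dobronravov \cite{Dob2}]\label{Dob}
Let $2<p<\infty$ and $1<q<\infty$. If $\beta>q'/2$, then some compact set $S$ with $\mathcal H_{\alpha,\beta}(S)=0$ supports a probability measure $\mu$ with $\hat\mu\in L_{p,q}$. A compact set that is $\sigma$-finite for $\mathcal H_{\alpha,q'/2}$ supports no non-zero distribution $\zeta$ with $\hat\zeta\in L_{p,q}$.
\end{Th}

Question~1 of~\cite{Dob2} asks which gauges $f$ allow a measure with $\hat\mu\in L_{p,q}$ to be supported by a compact set of zero $f$-Hausdorff measure. It is left open there for all $q>2$, in particular for the Lebesgue spaces $L_p$. We answer it, and we replace the integral bound on $\hat\mu$ by an optimal pointwise one.

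\subsection{History}

The UP below the critical dimension goes back to Salem~\cite{Salem} and Beurling~\cite{Beurling}. A set with $\mathcal H_\alpha(S)=0$ supporting a measure with $\hat\mu\in L_p$ was constructed in~\cite{Dob1}, where more of the history can be found. The capacities $\mathcal H_{\alpha,\beta}$ come from Netrusov's work on Besov spaces~\cite{Net}.

For Lebesgue measure on the circle the sharp pointwise result is classical. Below, $A\lesssim B$ stands for $A\leqslant CB$ with a constant independent of the running variables, and $A\asymp B$ for a two-sided bound.

\begin{Th}[Ivashev-Musatov \cite{IM}, K\"orner \cite{K3}]\label{IMK}
Let $w_n>0$, let $w_k\asymp w_n$ for $n\leqslant k\leqslant2n$, and let $\sum w_n^2=\infty$. Then a probability measure supported by a Lebesgue null subset of the circle satisfies $|\hat\mu(n)|\leqslant w_{|n|}$ for $n\neq0$.
\end{Th}

For other gauges there is the following result. We write $\Lambda_f$ for the $f$-Hausdorff measure.

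\begin{Th}[Fraser, Nguyen \cite{FN}]\label{FN}
Let $f$ be a sufficiently regular gauge of power type, of order between $0$ and $1$, and let $\omega$ increase to infinity. Then a compact set $S\subset\R$ with $\Lambda_f(S)=0$ supports a non-zero measure with $|\hat\mu(\xi)|\lesssim f(1/|\xi|)^{1/2}\omega(|\xi|)$.
\end{Th}

Problems~1.2 and~1.3 of~\cite{FN} ask whether $\omega$ can be removed for a set of positive and finite $\Lambda_f$-measure, and it is conjectured there that this happens only for integer powers $f$. K\"orner~\cite{K22} also constructs measures on the circle whose Fourier coefficients are extremal among measures with support of zero $f$-measure. We have not made a detailed comparison with~\cite{K22}, and claim no priority for one-dimensional cases of Theorem~\ref{point} that it may contain.

\subsection{Results}\label{Results}

\begin{Def}
A \emph{gauge} is a non-decreasing function $f$ on $[0,1]$ that is positive on $(0,1]$ and satisfies $f(0)=f(0+)=0$. We put
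\[
\Lambda_f(A)=\lim_{\delta\to0}\inf\Big\{\sum_jf(\diam B_j)\ \Big|\ A\subset\bigcup_jB_j,\ \diam B_j<\delta\Big\}.
\]
A gauge is \emph{reduced} if $f(t)/t^d$ is non-increasing.
\end{Def}

Unless $\Lambda_f$ vanishes identically, it is comparable to the measure defined by a reduced gauge (Lemma~\ref{red}). So nothing is lost by considering reduced gauges. We write $r'$ for the exponent dual to $r$, with the convention that $r'=\infty$ for $0<r\leqslant1$. Our first theorem answers the question from~\cite{Dob2}.

\begin{Th}\label{gauge}
Let $2<p<\infty$, $0<q\leqslant\infty$, and let $f$ be any gauge. Put $\kappa=(q/2)'$, so that $\kappa=q/(q-2)$ for $2<q<\infty$.
\begin{enumerate}[1.]
\item If $t^\alpha/f(t)\notin L_\kappa((0,1),dt/t)$, then there is a compactly supported probability measure $\mu$ with $\Lambda_f(\supp\mu)=0$ and $\hat\mu\in L_{p,q}(\R^d)$.
\item If $t^\alpha/f(t)\in L_\kappa((0,1),dt/t)$, then a compact set that is $\sigma$-finite for $\Lambda_f$ supports no non-zero distribution $\zeta$ with $\hat\zeta\in L_{p,q}(\R^d)$.
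\end{enumerate}
For $p=2$ both items hold for reduced gauges, with sets of zero measure in item~2.
\end{Th}

For example, if $q>2$ and $f(t)=t^\alpha\log^\gamma(1/t)$ near zero, the measure exists exactly when $\gamma\leqslant1-2/q$. For $p>2$, finite $q$ and doubling $f$, item~2 can be read off from~\cite{Dob2}. The main novelty is item~1.

We turn to capacities. With a covering $\{B_j\}$ associate the sequence
\[
v_k=\sum_{2^{-k-1}\leqslant\diam B_j<2^{-k}}(\diam B_j)^\alpha .
\]
The capacity $\mathcal H_{\alpha,\beta}$ is defined like $\Lambda_f$, with $\sum_kv_k^\beta$ (or $\sup_kv_k$ if $\beta=\infty$) in place of $\sum_j f(\diam B_j)$. We can prescribe the covering itself.

\begin{Def}
Let $N_0,N_1,\dots$ be non-negative integers. A compact set is \emph{$\{N_k\}$-small} if for every $K$ it can be covered by finitely many open balls with radii $2^{-k}$, $k\geqslant K$, using at most $N_k$ balls of radius $2^{-k}$.
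\end{Def}

\begin{Th}\label{radii}
Let $2<p<\infty$ and $0<q\leqslant\infty$.
\begin{enumerate}[1.]
\item If $\{2^{-k\alpha}N_k\}\notin\ell_{q'/2}$, then some $\{N_k\}$-small set supports a probability measure $\mu$ with $\hat\mu\in L_{p,q}$.
\item If $\{2^{-k\alpha}N_k\}\in\ell_{q'/2}$, then no $\{N_k\}$-small set supports a non-zero distribution $\zeta$ with $\hat\zeta\in L_{p,q}$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{cap}
Let $2<p<\infty$ and $0<q,\beta\leqslant\infty$. A non-zero compactly supported distribution $\zeta$ with $\hat\zeta\in L_{p,q}$ and $\mathcal H_{\alpha,\beta}(\supp\zeta)=0$ exists if and only if $\beta>q'/2$. For $q>1$, one probability measure serves all $\beta>q'/2$ at once.
\end{Cor}

The examples in these theorems come from a pointwise construction.

\begin{Def}
A \emph{majorant} is a positive non-increasing function $\varphi$ on $[0,\infty)$ with $\varphi(R)\lesssim\varphi(2R)$. For a reduced gauge $f$ and a non-increasing $\varphi$ put
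\[
I(\varphi,f)=\int_0^1\varphi(1/t)^2\,d\Big(-\frac1{f(t)}\Big).
\]
\end{Def}

\begin{Th}\label{point}
Let $f$ be a reduced gauge and $\varphi$ a majorant. Assume that
\begin{equation}\label{power}
f(t)\varphi(1/t)\lesssim t^a\quad\text{for some }a>0.
\end{equation}
The following statements are equivalent.
\begin{enumerate}[1.]
\item $I(\varphi,f)=\infty$.
\item There is a compactly supported probability measure $\mu$ on $\R^d$ with $\Lambda_f(\supp\mu)=0$ and $|\hat\mu(\xi)|\lesssim\varphi(|\xi|)$.
\item There is a compactly supported distribution $\zeta\neq0$ with $\Lambda_f(\supp\zeta)=0$ and $|\hat\zeta(\xi)|\lesssim\varphi(|\xi|)$.
\end{enumerate}
\end{Th}

Condition~\eqref{power} holds as soon as one of $f$ and $\varphi$ decays like some power. It cannot be omitted (Section~\ref{last}). For $d=1$ and $f(t)=t$ we get the analog on the line of Theorem~\ref{IMK} with monotone weights.

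\begin{Th}\label{ri}
Let $X$ be a rearrangement invariant Banach function space on $\R^d$. Let $f$ be a reduced gauge with $f(t)\lesssim t^a\|\chi_{B_{1/t}(0)}\|_X$ for some $a>0$. A non-zero compactly supported distribution $\zeta$ with $\hat\zeta\in X$ and $\Lambda_f(\supp\zeta)=0$ exists if and only if some bounded $g\in X$ satisfies
\begin{equation}\label{energy}
\int_0^1g^*(t^{-d})^2\,d\Big(-\frac1{f(t)}\Big)=\infty.
\end{equation}
In that case $\zeta$ may be chosen to be a probability measure.
\end{Th}

The optimal decay can also be attained by a measure comparable to $\Lambda_f$ on its support.

\begin{Th}\label{frost}
Let $f$ be a reduced gauge such that, for some $\eta>0$,
\begin{equation}\label{index}
(s/t)^{d-\eta}\lesssim f(s)/f(t)\lesssim(s/t)^{\eta},\qquad0<s\leqslant t\leqslant1.
\end{equation}
Let $\varphi$ be a majorant with $I(\varphi,f)=\infty$. Then there is a probability measure $\mu$ with compact support $S$ such that
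\[
|\hat\mu(\xi)|\lesssim\varphi(|\xi|),\qquad\mu(B_r(x))\lesssim f(r),\qquad\mu(A)\asymp\Lambda_f(A\cap S)
\]
for all $\xi,x\in\R^d$, all $r\leqslant1$ and all Borel sets $A$.
\end{Th}

The integral $I(\varphi,f)$ always diverges when $\varphi(R)=f(1/R)^{1/2}$ for $R\geqslant1$. Thus Theorem~\ref{frost} solves Problem~1.2 of~\cite{FN} in every dimension and disproves the conjecture mentioned above. In fact, for each $\alpha\in(0,d)$ the decay $|\xi|^{-\alpha/2}(\log|\xi|)^{-1/2}$ is possible both when $\mathcal H_\alpha(S)=0$ and when $0<\mathcal H_\alpha(S)<\infty$.

Several ingredients of the proofs are borrowed. Building a measure as a product of periodic functions is Kaufman's scheme~\cite{Kau}. Mass is shared between many scales in~\cite{Dob1,Dob2} and in~\cite{FN}. Character sums are known to remove the logarithm from the random bound in Tur\'an's power sum problem~\cite{And}. Lemma~\ref{atoms} should also be compared with the digit sets of~\cite{LSX,FWZ}: in~\cite{FWZ} a power of the Dirichlet kernel is split along residue classes and approximated with a logarithmic loss. The cut-off functions of Lemma~\ref{cut} are those of Harvey and Polking~\cite{HP}.

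Section~\ref{Pre} fixes notation, and Section~\ref{cov} collects facts about gauges and coverings. Section~\ref{uniq} contains the uniqueness estimates. In Section~\ref{ex} we construct the measures and prove the theorems. Routine proofs are gathered in Section~\ref{tech}. Section~\ref{last} discusses the hypotheses and an open question.

\section{Preliminaries and notation}\label{Pre}

We write $e(t)=e^{2\pi it}$ and $\hat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$. Periodic means $\Z^d$-periodic, and for periodic objects the hat denotes Fourier coefficients. The open ball is $B_r(x)$. Fix a smooth $\vartheta\geqslant0$ with compact support in $B_1(0)$ and $\int\vartheta=1$, and put $\vartheta_s(x)=s^{-d}\vartheta(x/s)$.

The decreasing rearrangement of $g$ is $g^*(u)=\inf\{\lambda\geqslant0\mid|\{|g|>\lambda\}|\leqslant u\}$. It satisfies $|\{|g|>g^*(u)\}|\leqslant u$, and
\begin{equation}\label{lor}
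g\in L_{p,q}(\R^d)\iff\{2^{k\alpha/2}g^*(2^{kd})\}_{k\in\Z}\in\ell_q.
\end{equation}
A rearrangement invariant Banach function space $X$ lies in $L_1+L_\infty$, dilations act boundedly on it, and $\|g(\cdot/2)\|_X\leqslant2^d\|g\|_X$, see~\cite{BS}. If $\zeta$ has compact support and $\hat\zeta\in L_1+L_\infty$, then $\hat\zeta$ is bounded, because it coincides with its convolution with a Schwartz function.

Two facts about sequences will be used for all $0<q\leqslant\infty$. Convolution with $\{2^{-\eta|k|}\}$, $\eta>0$, maps $\ell_q$ into itself. A non-negative sequence $x$ belongs to $\ell_{q'}$ if and only if $\sum b_kx_k<\infty$ for all non-negative $b\in\ell_q$.

For every majorant $\varphi$ there is $L>1$ such that
\begin{equation}\label{doubling}
\varphi(R_1)\lesssim\Big(\frac{1+R_2}{1+R_1}\Big)^{L-1}\varphi(R_2),\qquad0\leqslant R_1\leqslant R_2.
\end{equation}

The only deep fact we need is the following, see~\cite[Theorem~5.38]{LN}.

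\begin{Th}[Weil]\label{Weil}
Let $\mathbb F$ be a finite field of characteristic $P$ and let $\Tr$ be its trace to $\Z/P\Z$. If $Q\in\mathbb F[x]$ has degree $n\geqslant1$ not divisible by $P$, then
\[
\Big|\sum_{x\in\mathbb F}e(\Tr Q(x)/P)\Big|\leqslant(n-1)|\mathbb F|^{1/2}.
\]
\end{Th}

For a positive integer $M$ we use the triangular weights $\omega_M(n)=M^{-1}(1-|n|/M)_+$, $n\in\Z$, and the normalized Fej\'er kernel
\[
\Phi_M(\theta)=\sum_n\omega_M(n)e(-n\theta)=\Big(\frac{\sin\pi M\theta}{M\sin\pi\theta}\Big)^2\geqslant0.
\]
The weights give mass $1/M$ to every residue class modulo $M$. Since $\omega_M$ vanishes at the non-zero multiples of $M$,
\begin{equation}\label{fejer}
\sum_{v=0}^{M-1}\Phi_M(\theta+v/M)=M\omega_M(0)=1\qquad\text{for all }\theta\in\R.
\end{equation}

\section{About gauges and coverings}\label{cov}

The three lemmas of this section are proved in Section~\ref{tech}.

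\begin{Le}\label{red}
Let $f$ be a gauge and $\tilde f(t)=\inf_{0<\lambda\leqslant1}\lambda^{-d}f(\lambda t)$. If $\liminf_{t\to0}f(t)/t^d=0$, then $\Lambda_f\equiv0$. Otherwise $\tilde f$ is a reduced gauge and $\Lambda_{\tilde f}\asymp\Lambda_f$.
\end{Le}

A reduced gauge is continuous and satisfies $f(2t)\leqslant2^df(t)$. We normalize it by $f(1)=1$. Let $t_n$ be the largest $t\in(0,1]$ with $f(t)=2^{-n}$, and put
\[
f_k=f(2^{-k}),\qquad W_n=f(t_n)t_n^{-d}=2^{-n}t_n^{-d}.
\]
Then $1=W_0\leqslant W_1\leqslant\dots$, and hence $t_{n+1}\leqslant2^{-1/d}t_n$.

\begin{Def}
A \emph{scale} is a sequence $s_n\in(0,1]$, $n\geqslant0$, with $s_{n+1}\leqslant2^{-1/d}s_n$. A covering \emph{of type $(s_n,N_n)$} consists of open balls with radii from the scale, at most $N_n$ of them having radius $s_n$.
\end{Def}

\begin{Le}\label{disc}
Let $f$ be a reduced gauge and let $\varphi\geqslant0$ be bounded and non-increasing.
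\begin{enumerate}[1.]
\item $I(\varphi,f)<\infty$ if and only if $\sum_n2^n\varphi(1/t_n)^2<\infty$.
\item If $\sum_k\varphi(2^k)^2/f_k<\infty$, then $I(\varphi,f)<\infty$. The converse holds if $\varphi(2^{k+1})\leqslant\theta\varphi(2^k)$ for some $\theta<1$ and all $k\geqslant0$.
\item If $\Lambda_f(A)<\lambda$, then for every $K$ the set $A$ has a covering of type $(t_n,N_n)$ with $N_n=0$ for $n<K$ and $\sum2^{-n}N_n\leqslant2\lambda$.
\end{enumerate}
\end{Le}

\begin{Le}\label{cut}
Let a compact set $S$ have a finite covering of type $(s_n,N_n)$. Then there are non-negative $\psi_n\in C_0^\infty(\R^d)$, only finitely many of them non-zero, such that $\sum\psi_n\leqslant1$ everywhere, $\sum\psi_n=1$ near $S$, and
\[
|\supp\psi_n|\lesssim N_ns_n^d,\qquad\|\hat\psi_n\|_{L_1}\lesssim\sqrt{N_n}.
\]
The constants depend on $d$ only.
\end{Le}

\section{Uniqueness estimates}\label{uniq}

Let $\zeta$ be supported by a compact set $S$, and let $g=\hat\zeta$. Multiplying $\zeta$ by a character translates $g$ and changes neither $\supp\zeta$ nor $g^*$. It is therefore enough to estimate $g(0)$. With the functions of Lemma~\ref{cut},
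\begin{equation}\label{pair}
g(0)=\Big\langle\zeta,\sum_n\psi_n\Big\rangle=\sum_n\int g(\xi)\overline{\hat\psi_n(\xi)}\,d\xi.
\end{equation}

\begin{St}\label{U1}
Let $f$ be a reduced gauge. Suppose that $g$ is bounded and that the integral in~\eqref{energy} is finite. Then $\zeta=0$ if $\Lambda_f(S)=0$. If $f(t)/t^d\to\infty$ as $t\to0$, it suffices that $S$ be $\sigma$-finite for $\Lambda_f$.
\end{St}

\begin{proof}
Put $\gamma_n=g^*(t_n^{-d})$ and $\gamma_{-1}=\|g\|_{L_\infty}$. By Lemma~\ref{disc}, $\sum2^n\gamma_n^2<\infty$. The sets $G_n=\{|g|>\gamma_n\}$ increase, $G_{-1}$ is empty, and $|G_n|\leqslant2^nW_n$. For $i\geqslant0$ define
\[
J_i=\{n\mid2^i\leqslant W_n<2^{i+1}\},\qquad H_i=\bigcup_{n\in J_i}G_n,\qquad X_i^2=2^{-i}\int_{H_i}|g|^2+\sum_{n\in J_i}2^n\gamma_n^2.
\]
On $G_n\setminus G_{n-1}$ we have $|g|\leqslant\gamma_{n-1}$. Therefore
\[
\sum_i2^{-i}\int_{H_i}|g|^2\leqslant\sum_i2^{-i}\sum_{n:\,W_n<2^{i+1}}2^nW_n\gamma_{n-1}^2\leqslant4\sum_n2^n\gamma_{n-1}^2,
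\]
and so $\sum X_i^2<\infty$.

Take a finite covering of $S$ of type $(t_n,N_n)$. Put $Y_i^2=\sum_{n\in J_i}2^{-n}N_n$ and $\Psi_i=\sum_{n\in J_i}\psi_n$. Since $0\leqslant\Psi_i\leqslant1$,
\[
\|\Psi_i\|_{L_2}^2\lesssim\sum_{n\in J_i}N_nt_n^d\leqslant2^{-i}Y_i^2.
\]
Outside $H_i$ we have $|g|\leqslant\gamma_n$ for every $n\in J_i$. Group the terms of~\eqref{pair} according to the sets $J_i$, and integrate separately over $H_i$ and its complement. This gives
\begin{equation}\label{XY}
|g(0)|\leqslant\sum_i\Big(\|g\|_{L_2(H_i)}\|\Psi_i\|_{L_2}+\sum_{n\in J_i}\gamma_n\|\hat\psi_n\|_{L_1}\Big)\lesssim\sum_iX_iY_i.
\end{equation}
If $\Lambda_f(S)=0$, then Lemma~\ref{disc} and compactness make $\sum Y_i^2$ arbitrarily small. Hence $g(0)=0$.

Now let $W_n\to\infty$ and $S=\bigcup_{l\geqslant1}S_l$ with $\Lambda_f(S_l)<\infty$. The set $S_l$ has coverings by arbitrarily small balls with $\sum Y_i^2\leqslant2\Lambda_f(S_l)+1$. Each $J_i$ is finite, so for such coverings $Y_i$ vanishes for all $i$ below any prescribed bound. Thus we can cover $S_l$ so that $\sum X_iY_i<\eps2^{-l}$. The numbers $Y_i$ are subadditive under unions of coverings. Choosing a finite subcovering of the union and applying~\eqref{XY}, we get $|g(0)|\lesssim\eps$.
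\end{proof}

\begin{St}\label{U2}
Let $2<p<\infty$, $0<q\leqslant\infty$ and $g\in L_{p,q}$. There is a sequence $b\in\ell_q$ such that every finite covering of $S$ of type $(2^{-k},N_k)$ satisfies
\[
\|g\|_{L_\infty}\lesssim\sum_kb_k(2^{-k\alpha}N_k)^{1/2}.
\]
\end{St}

\begin{proof}
Let $G_k=\{|g|>g^*(2^{kd})\}$. By~\eqref{pair},
\[
|g(0)|\leqslant\sum_k\Big(\|g\|_{L_2(G_k)}\|\psi_k\|_{L_2}+g^*(2^{kd})\|\hat\psi_k\|_{L_1}\Big)\lesssim\sum_k\sqrt{N_k}\sum_{j=-\infty}^k2^{(j-k)d/2}g^*(2^{jd}).
\]
This is the required bound with
\[
b_k=\sum_{j\leqslant k}2^{(j-k)(d-\alpha)/2}\,2^{j\alpha/2}g^*(2^{jd}).
\]
Since $\alpha<d$, the sequence $b$ lies in $\ell_q$ by~\eqref{lor}.
\end{proof}

\section{Examples of measures}\label{ex}

In Subsection~\ref{block} we place $N$ bumps of width $s$ so that all non-trivial Fourier coefficients are $O(N^{-1/2})$. In Subsection~\ref{general} we average such functions over many widths and multiply the averages. Subsections~\ref{proofs} and~\ref{positive} contain the proofs of the theorems.

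\subsection{Periodic functions with square root cancellation}\label{block}

\begin{Le}\label{atoms}
Let $D\geqslant2$ be an integer and $P>D$ a prime. There is a periodic positive atomic measure $\sigma$ of mass $1$ per period with the following properties.
\begin{enumerate}[1.]
\item A cube of side $\ell$ contains at most $2^{dD}(\ell P+3)^d$ atoms, of total mass at most $(\ell+3/P)^d$.
\item $|\hat\sigma(m)|\leqslant(D-1)P^{-d/2}$ for all $m\in\Z^d\setminus P^D\Z^d$.
\end{enumerate}
\end{Le}

\begin{proof}
Choose a basis of the field $\mathbb F$ with $P^d$ elements, and so identify $\mathbb F$ with $(\Z/P\Z)^d$. Let
\[
\Gamma=\{(x,x^2,\dots,x^D)\mid x\in\mathbb F\}\subset(\Z/P\Z)^{dD},\qquad A(v)=P^{-d}\sum_{\gamma\in\Gamma}e(v\cdot\gamma/P).
\]
Every linear functional on $\mathbb F$ has the form $y\mapsto\Tr(cy)$. Hence Theorem~\ref{Weil} gives $|A(v)|\leqslant(D-1)P^{-d/2}$ for all non-zero $v\in(\Z/P\Z)^{dD}$. Also $A(0)=1$.

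We use the points of $\Gamma$ as strings of digits. For $u=(u_1,\dots,u_D)\in(\Z^d)^D$ put
\[
x(u)=\sum_{i=1}^DP^{-i}u_i,\qquad\Omega(u)=\prod_{i=1}^D\prod_{l=1}^d\omega_P(u_{i,l}).
\]
Let $\sigma$ be the periodization of
\[
P^{d(D-1)}\sum_{u\bmod P\,\in\,\Gamma}\Omega(u)\delta_{x(u)}.
\]
Each residue class modulo $P$ has $\Omega$-mass $P^{-dD}$ and contains at most $2^{dD}$ points with $\Omega(u)>0$. For these points every coordinate of $x(u)-u_1/P$ is less than $1/P$ in absolute value. The first component of a point of $\Gamma$ runs once through $(\Z/P\Z)^d$. Thus $\sigma$ splits into clusters indexed by the lattice $P^{-1}\Z^d$. Each cluster has mass $P^{-d}$ and at most $2^{dD}$ atoms, and it lies within $1/P$ of its lattice point in the maximum norm. This proves item~1.

Fourier inversion on $(\Z/P\Z)^{dD}$ gives
\[
P^{d(D-1)}\chi_\Gamma(u)=\sum_vA(v)e(-v\cdot u/P).
\]
Summing over $u$, we obtain
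\begin{equation}\label{convex}
\hat\sigma(m)=\sum_vA(v)\prod_{i=1}^D\prod_{l=1}^d\Phi_P\Big(\frac{m_l}{P^i}+\frac{v_{i,l}}P\Big).
\end{equation}
The products in~\eqref{convex} are non-negative, and by~\eqref{fejer} their sum over $v$ equals $1$. So $\hat\sigma(m)$ is a convex combination of the numbers $A(v)$.

Let $m\notin P^D\Z^d$. Choose $l$ with $P^D\nmid m_l$, and let $i\leqslant D$ be the least index with $P^i\nmid m_l$. Then $m_l/P^i$ is a non-integer multiple of $1/P$, so $\Phi_P(m_l/P^i)=0$. Hence $A(0)$ enters~\eqref{convex} with weight zero, and item~2 follows.
\end{proof}

\begin{Le}\label{bumps}
Fix $a,L>0$. For $0<s\leqslant1$ and real $N\geqslant s^{-a}$ there is a smooth periodic function $F_{N,s}\geqslant0$ of mean $1$ with the following properties.
\begin{enumerate}[1.]
\item $|\hat F_{N,s}(m)|\lesssim N^{-1/2}(1+s|m|)^{-L}$ for $m\neq0$.
\item If $Q$ is a cube of side $\ell\geqslant\max(s,N^{-1/d})$, then $Q\cap\supp F_{N,s}$ is covered by at most $C_0\ell^dN$ open balls of radius $s$.
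\item $\int_{B_r(x)}F_{N,s}\lesssim r^d+N^{-1}\min(1,r/s)^d$ for all $x$ and $r$.
\end{enumerate}
All constants, including $C_0$, depend only on $a$, $L$ and $d$.
\end{Le}

\begin{proof}
Let $D=\lceil d/a\rceil+1$ and choose a prime $P\in(DN^{1/d},2DN^{1/d}]$. Then $P^{D-1}\geqslant N^{1/a}\geqslant1/s$. Put $F_{N,s}=\sigma*\vartheta_s$, so that $\hat F_{N,s}(m)=\hat\sigma(m)\hat\vartheta(sm)$.

For $m\notin P^D\Z^d$, item~1 follows from Lemma~\ref{atoms}. For the other non-zero $m$ we have $s|m|\geqslant P$, and hence
\[
|\hat\vartheta(sm)|\lesssim(1+s|m|)^{-L-d}\leqslant P^{-d}(1+s|m|)^{-L}.
\]
For item~2, take the balls centered at the atoms that lie in the cube $3Q$. If $r\geqslant s$, the integral in item~3 is at most $\sigma(B_{2r}(x))\lesssim r^d+N^{-1}$. If $r<s$, use the bound $F_{N,s}(y)\lesssim s^{-d}\sigma(B_s(y))\lesssim1+s^{-d}N^{-1}$.
\end{proof}

\subsection{General construction}\label{general}

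Fix a majorant $\varphi$ and take $L$ from~\eqref{doubling}. The next lemma is proved in Section~\ref{tech}.

\begin{Le}\label{conv}
\begin{enumerate}[1.]
\item Let $\{s_n\}$ be a scale, and let the numbers $c_n\geqslant0$ satisfy
\begin{equation}\label{tails}
\sum_{j\geqslant n}c_j\lesssim\varphi(1/s_n).
\end{equation}
Then $\sum_nc_n(1+s_nR)^{-L}\lesssim\varphi(R)$ for $R\geqslant1$.
\item Let $\rho\in C_0^\infty(\R^d)$. Let $F$ be a smooth periodic function of mean $1$ with $|\hat F(m)|\leqslant\eps\varphi(|m|)$ for $m\neq0$. Then
\[
|\widehat{\rho F}(\xi)-\hat\rho(\xi)|\leqslant C(\rho,\varphi)\,\eps\,\varphi(|\xi|).
\]
\end{enumerate}
\end{Le}

Our measures are obtained by the following passage to the limit. Let $\rho_0,\rho_1,\dots$ be smooth non-negative functions with decreasing supports in $[0,1]^d$. Assume that $\int\rho_0=1$ and
\begin{equation}\label{step}
|\hat\rho_{j+1}(\xi)-\hat\rho_j(\xi)|\leqslant\eps_j\frac{\varphi(|\xi|)}{\varphi(0)},\qquad\sum_j\eps_j\leqslant\frac12.
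\end{equation}
The functions $\hat\rho_j$ converge uniformly, so the measures $\rho_j\,dx$ converge weakly to a positive measure $\nu$ of mass between $1/2$ and $3/2$. By~\eqref{doubling}, $|\hat\rho_0(\xi)|\lesssim\varphi(|\xi|)$. Consequently,
\begin{equation}\label{limit}
|\hat\nu(\xi)|\lesssim\varphi(|\xi|),\qquad\supp\nu\subset\supp\rho_j,\qquad\|\hat\nu-\hat\rho_j\|_{L_\infty}\leqslant\sum_{i\geqslant j}\eps_i.
\end{equation}
The probability measure $\mu$ will always be $\nu/\nu(\R^d)$.

\begin{St}\label{main}
Let $\{s_n\}$ be a scale, let $c_n\geqslant0$ satisfy~\eqref{tails}, and let $N_n$ be non-negative integers. Assume that for some $a>0$
\begin{equation}\label{div}
\sum_{n:\ N_n\geqslant s_n^{-a}}c_n\sqrt{N_n}=\infty.
\end{equation}
Then there is a probability measure $\mu$ on $[0,1]^d$ with $|\hat\mu(\xi)|\lesssim\varphi(|\xi|)$ such that, for every $K$, the set $\supp\mu$ has a finite covering of type $(s_n,N_n)$ using only indices $n\geqslant K$.
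\end{St}

\begin{proof}
We apply Lemma~\ref{bumps} with the exponent $a/2$. All but finitely many indices in~\eqref{div} satisfy $N_n/C_0\geqslant s_n^{-a/2}$. Suppose that $\rho_j$ has been constructed. Choose a finite set $E$ of such indices, all at least $j$, for which $T=\sum_{n\in E}c_n\sqrt{N_n}$ is large. Put
\[
F=\frac1T\sum_{n\in E}c_n\sqrt{N_n}\,F_{N_n/C_0,\,s_n},\qquad\rho_{j+1}=\rho_jF.
\]
The function $F$ has mean $1$. By Lemmas~\ref{bumps} and~\ref{conv},
\[
|\hat F(m)|\lesssim\frac1T\sum_nc_n(1+s_n|m|)^{-L}\lesssim\frac{\varphi(|m|)}T,\qquad m\neq0,
\]
with a constant independent of $E$. By~\eqref{div}, $T$ can be as large as we wish. So item~2 of Lemma~\ref{conv} lets us achieve~\eqref{step} with $\eps_j=2^{-j-2}$.

The support of $\rho_{j+1}$ lies in $[0,1]^d\cap\supp F$. By item~2 of Lemma~\ref{bumps}, this set has a covering of type $(s_n,N_n)$ with $n\in E$. It remains to use~\eqref{limit}.
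\end{proof}

\subsection{Proof of Theorems~\ref{gauge}, \ref{radii}, \ref{point} and~\ref{ri}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{point}]
Item~2 implies item~3 trivially. If $|\hat\zeta(\xi)|\lesssim\varphi(|\xi|)$, then $\hat\zeta^*(t^{-d})\lesssim\varphi(1/t)$. So item~3 implies item~1 by Proposition~\ref{U1}.

Assume item~1. If $\varphi$ does not tend to zero, take a point mass. Otherwise put
\[
\gamma_n=\varphi(1/t_n),\qquad c_n=\gamma_n-\gamma_{n+1},\qquad x_n=2^{n/2}c_n.
\]
Then~\eqref{tails} holds for the scale $\{t_n\}$, and $2^{n/2}\gamma_n=\sum_{j\geqslant n}2^{(n-j)/2}x_j$. By Lemma~\ref{disc} the sequence on the left is not in $\ell_2$, so $x\notin\ell_2$. Choose $y\in\ell_2$ with $y_n\geqslant1/(n+1)$ and $\sum x_ny_n=\infty$, and let $N_n=\lceil2^ny_n^2\rceil$. We have
\[
\sum_nc_n\sqrt{N_n}=\infty,\qquad\sum_n2^{-n}N_n<\infty,\qquad N_n\gtrsim2^{n/2}.
\]

Suppose that $N_n<t_n^{-a/3}$, with $a$ from~\eqref{power}. Then $2^n\lesssim t_n^{-2a/3}$, and~\eqref{power} gives $c_n\leqslant\gamma_n\lesssim2^nt_n^a\lesssim t_n^{a/3}$. Thus $c_n\sqrt{N_n}\lesssim t_n^{a/6}$, and these indices contribute a finite amount to the divergent series. Hence~\eqref{div} holds with the exponent $a/3$. The measure given by Proposition~\ref{main} satisfies
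\[
\Lambda_f(\supp\mu)\leqslant\lim_{K\to\infty}\sum_{n\geqslant K}N_nf(2t_n)\leqslant2^d\lim_{K\to\infty}\sum_{n\geqslant K}2^{-n}N_n=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ri}]
Necessity follows from Proposition~\ref{U1} with $g=\hat\zeta$. Conversely, let a bounded $g\in X$ satisfy~\eqref{energy}, and put
\[
\varphi(R)=\sum_{j\geqslant0}4^{-jd}g^*(2^{-jd}R^d).
\]
This function is positive, bounded and non-increasing, and $\varphi(2R)\geqslant4^{-d}\varphi(R)$. So it is a majorant. Since $\varphi(R)\geqslant g^*(R^d)$, we have $I(\varphi,f)=\infty$. The bound for dilations shows that $\varphi(|\cdot|)\in X$. In particular $\varphi(R)\|\chi_{B_R(0)}\|_X\lesssim1$, which gives~\eqref{power}. Now apply Theorem~\ref{point}.
\end{proof}

For Lorentz spaces we need a supply of majorants.

\begin{Le}\label{maj}
Let $2\leqslant p<\infty$, and let $b\in\ell_q$ be non-negative and non-zero. There is a majorant $\varphi$ with $\varphi(|\cdot|)\in L_{p,q}$ such that for all $k\geqslant0$
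\[
\varphi(2^k)\geqslant2^{-k\alpha/2}b_k,\qquad\varphi(2^{k+1})\leqslant2^{-\alpha/4}\varphi(2^k).
\]
\end{Le}

\begin{proof}
The sequence $\tilde b_k=\sum_j2^{-|k-j|\alpha/4}b_j$ lies in $\ell_q$, and the ratios of its consecutive terms lie between $2^{-\alpha/4}$ and $2^{\alpha/4}$. Let $\varphi=2^{-k\alpha/2}\tilde b_k$ on $[2^k,2^{k+1})$ and $\varphi=\tilde b_0$ on $[0,1)$. Then use~\eqref{lor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauge}]
Put $h_k=2^{-k\alpha}/f(2^{-k})$. Since $f$ is monotone, $t^\alpha/f(t)\in L_\kappa(dt/t)$ if and only if $h\in\ell_\kappa$.

First we pass to a reduced gauge when $p>2$. If $\liminf f(t)/t^d=0$, then $h$ is unbounded and $\Lambda_f\equiv0$, so any smooth compactly supported probability density proves item~1. Otherwise $\tilde f(2^{-k})\asymp\inf_{j\geqslant k}2^{(j-k)d}f(2^{-j})$. The sequence corresponding to $\tilde f$ is therefore
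\[
\tilde h_k\asymp\sup_{j\geqslant k}2^{(k-j)(d-\alpha)}h_j.
\]
As $\alpha<d$, it lies in $\ell_\kappa$ if and only if $h$ does. By Lemma~\ref{red}, we may assume from now on that $f$ is reduced and $p\geqslant2$.

Let $h\notin\ell_\kappa$. There is a non-negative $b\in\ell_q$ with $\sum b_k^2h_k=\infty$. The majorant from Lemma~\ref{maj} satisfies~\eqref{power} and $\sum\varphi(2^k)^2/f_k=\infty$. By Lemma~\ref{disc}, $I(\varphi,f)=\infty$, and Theorem~\ref{point} gives item~1.

Let $h\in\ell_\kappa$ and $\hat\zeta\in L_{p,q}$. The sequence $b_k=2^{k\alpha/2}\hat\zeta^*(2^{kd})$ lies in $\ell_q$, so
\[
\sum_{k\geqslant0}\hat\zeta^*(2^{kd})^2/f_k=\sum_{k\geqslant0}b_k^2h_k<\infty.
\]
By Lemma~\ref{disc}, Proposition~\ref{U1} applies. If $p>2$, the boundedness of $h$ implies $f(t)/t^d\to\infty$, so $\sigma$-finite sets are allowed. This proves item~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{radii}]
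In item~1 there is a non-negative $b\in\ell_q$ with $\sum b_k(2^{-k\alpha}N_k)^{1/2}=\infty$. Take $\varphi$ from Lemma~\ref{maj} and put $s_k=2^{-k}$, $c_k=\varphi(2^k)$. Then~\eqref{tails} holds and $\sum c_k\sqrt{N_k}=\infty$. Since $c_k\lesssim2^{-k\alpha/4}$, the indices with $N_k<2^{k\alpha/4}$ contribute a finite amount to this sum. So Proposition~\ref{main} applies.

In item~2 the series in Proposition~\ref{U2} converges. By the definition of an $\{N_k\}$-small set, each of its tails bounds $\|\hat\zeta\|_{L_\infty}$ up to a fixed constant. Hence $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cap}]
For $q>1$ apply Theorem~\ref{radii} to $N_k=\lceil2^{k\alpha}(k+1)^{-2/q'}\rceil$. The sequence $2^{-k\alpha}N_k$ is not in $\ell_{q'/2}$, while its tails tend to zero in $\ell_\beta$ for every $\beta>q'/2$. So every $\{N_k\}$-small set has zero capacity $\mathcal H_{\alpha,\beta}$ for all these $\beta$.

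Conversely, let $\beta\leqslant q'/2$ and $\mathcal H_{\alpha,\beta}(S)=0$. Enlarge the covering sets to balls and use compactness. This gives finite coverings of type $(2^{-k},N_k)$ for which $\{2^{-k\alpha}N_k\}$ is arbitrarily small in $\ell_\beta$, and hence in $\ell_{q'/2}$. Proposition~\ref{U2} gives $\zeta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{frost}}\label{positive}

By Lemma~\ref{disc}, $\sum\varphi(2^k)^2/f_k=\infty$. Replace $\varphi(R)$ by the minimum of $\varphi(R)$ and $f(\min(1,1/R))^{1/2}$. This is again a majorant, and the series still diverges. Put
\[
c_k=\varphi(2^k)-\varphi(2^{k+1}),\qquad w_k=c_k^2/f_k\leqslant1.
\]
Then~\eqref{tails} holds for the scale $\{2^{-k}\}$. By~\eqref{index},
\[
\varphi(2^k)f_k^{-1/2}\lesssim\sum_{j\geqslant k}2^{(k-j)\eta/2}w_j^{1/2},
\]
so $\sum w_k=\infty$. This series still diverges over the set $\mathcal K=\{k\geqslant1\mid w_k\geqslant k^{-2}\}$.

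For $0<\ell\leqslant1$ and $i\in\Z^d$ let $Q_i=\ell(i+[-1,1]^d)$.

\begin{Le}\label{local}
Let $\rho\geqslant0$ be smooth and supported in $[0,1]^d$, let $\eps>0$, and put $M_i=\max_{Q_i}\rho$. There is a smooth $\rho'\geqslant0$ with $\supp\rho'\subset\supp\rho$ and the following properties.
\begin{enumerate}[1.]
\item $|\hat\rho'(\xi)-\hat\rho(\xi)|\leqslant\eps\varphi(|\xi|)/\varphi(0)$.
\item $\int_{B_r(x)}\rho'\lesssim\|\rho\|_{L_\infty}r^d+f(r)$ for $r\leqslant\ell$.
\item For every set $A$, the set $A\cap\supp\rho'$ is covered by balls $B$ of diameter at most $\ell$ with
\[
\sum_Bf(\diam B)\lesssim\ell^d\sum_{Q_i\cap A\neq\emptyset}M_i.
\]
\end{enumerate}
The constants do not depend on $\rho$, $\ell$ or $\eps$.
\end{Le}

\begin{proof}
Take a smooth non-negative partition of unity $\{\chi_i\}$ with $\supp\chi_i\subset Q_i$. We consider only the finitely many $i$ with $M_i>0$. Let $T_0\geqslant1$ and $K$ be parameters. Choose a finite set $E\subset\mathcal K\cap[K,\infty)$ with $T=\sum_{k\in E}w_k\in[T_0,T_0+1]$. For $k\in E$ put
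\[
\lambda_k=w_k/T,\qquad N_{i,k}=M_i\lambda_k/f_k.
\]
By~\eqref{index}, $N_{i,k}\gtrsim M_iT_0^{-1}k^{-2}2^{k\eta}$. So, given $T_0$, we can take $K$ so large that
\[
N_{i,k}\geqslant2^{k\eta/2},\qquad\ell\geqslant\max(2^{1-k},N_{i,k}^{-1/d})
\]
for all $i$ and all $k\in E$. Using Lemma~\ref{bumps} with $a=\eta/2$, define
\[
F_i=\sum_{k\in E}\lambda_kF_{N_{i,k},\,2^{-k}},\qquad\rho'=\sum_i\rho\chi_iF_i.
\]

We have $\lambda_kN_{i,k}^{-1/2}=c_k(TM_i)^{-1/2}$. Hence $|\hat F_i(m)|\lesssim(T_0M_i)^{-1/2}\varphi(|m|)$ for $m\neq0$, with a constant independent of $T_0$ and $K$. Item~1 follows from Lemma~\ref{conv}, applied to each $\rho\chi_i$, once $T_0$ is large.

A ball of radius $r\leqslant\ell$ meets a bounded number of the cubes $Q_i$. For each of them, Lemma~\ref{bumps} and~\eqref{index} give
\[
\int_{B_r(x)}\rho\chi_iF_i\lesssim M_ir^d+\sum_{k\geqslant0}f_k\min(1,2^kr)^d\lesssim M_ir^d+f(r).
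\]
This proves item~2.

The set $Q_i\cap\supp F_i$ is covered by $O(\ell^dN_{i,k})$ balls of radius $2^{-k}$, $k\in E$. Since $\sum_kN_{i,k}f_k=M_i$, item~3 follows.
\end{proof}

We iterate the lemma. Given $\rho_j$, choose $\ell_j\leqslant1$, with $\ell_j\leqslant\ell_{j-1}/2$ if $j\geqslant1$, so small that two conditions hold:
\begin{itemize}
\item $\|\rho_j\|_{L_\infty}r^d\leqslant f(r)$ for $r\leqslant\ell_j$, which is possible by~\eqref{index};
\item $\rho_j$ oscillates by at most $2^{-j}$ on every cube of side $2\ell_j$.
\end{itemize}
Let $\rho_{j+1}$ be given by Lemma~\ref{local} with $\ell=\ell_j$ and $\eps=\eps_j=2^{-j-2}f(\ell_j)$. Then~\eqref{step} holds. Let $\nu$ be the limit measure and $S=\supp\nu$. The bound for $\hat\nu$ is contained in~\eqref{limit}.

Fix a smooth function $\theta$ with $\chi_{B_1(0)}\leqslant\theta\leqslant\chi_{B_2(0)}$. If $\ell_{j+1}<r\leqslant\ell_j$, then~\eqref{limit} and item~2 give
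\[
\nu(B_r(x))\leqslant\int\theta\Big(\frac{y-x}r\Big)\rho_{j+1}(y)\,dy+\|\hat\theta\|_{L_1}\|\hat\nu-\hat\rho_{j+1}\|_{L_\infty}\lesssim f(r)+f(\ell_{j+1})\lesssim f(r).
\]
For $r>\ell_0$ this bound is trivial. It implies $\nu(A)\lesssim\Lambda_f(A\cap S)$ for all Borel sets $A$.

Now let $A$ be compact and let $A_\delta$ be its closed $\delta$-neighborhood. For large $j$, item~3 and the bound on the oscillation provide a covering of $A\cap S$ by balls of diameter at most $\ell_j$ with
\[
\sum_Bf(\diam B)\lesssim\int_{A_\delta}\rho_j+2^{-j}.
\]
Letting $j\to\infty$ and then $\delta\to0$, we get $\Lambda_f(A\cap S)\lesssim\nu(A)$. In particular, the restriction of $\Lambda_f$ to $S$ is a finite Borel measure. By its inner regularity, the inequality extends to all Borel sets. The theorem is proved.

\section{Proof of technical lemmas}\label{tech}

\subsection*{Proof of Lemma~\ref{red}}

A set of diameter $t$ is a union of $O(\lambda^{-d})$ sets of diameter at most $\lambda t$. Hence $\Lambda_f\lesssim\Lambda_{\tilde f}$. The reverse inequality holds because $\tilde f\leqslant f$. The function $\tilde f$ is non-decreasing, being an infimum of non-decreasing functions. The function $\tilde f(t)/t^d=\inf_{s\leqslant t}f(s)/s^d$ is non-increasing. It vanishes identically if $\liminf f(t)/t^d=0$, and it is positive otherwise.

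\subsection*{Proof of Lemma~\ref{disc}}

The measure $d(-1/f)$ gives mass $2^n$ to $(t_{n+1},t_n]$. On this interval $\varphi(1/t)$ lies between $\varphi(1/t_{n+1})$ and $\varphi(1/t_n)$. This proves item~1.

Put $\delta_j=1/f_{j+1}-1/f_j\leqslant2^d/f_j$. In the same way,
\[
\sum_j\varphi(2^{j+1})^2\delta_j\leqslant I(\varphi,f)\leqslant\sum_j\varphi(2^j)^2\delta_j,
\]
and the first claim of item~2 follows. If $\varphi(2^k)$ decays geometrically, write $1/f_k=1+\sum_{j<k}\delta_j$ and change the order of summation:
\[
\sum_k\frac{\varphi(2^k)^2}{f_k}\lesssim\varphi(1)^2+\sum_j\varphi(2^{j+1})^2\delta_j\leqslant\varphi(1)^2+I(\varphi,f).
\]

For item~3, cover $A$ by sets $B_j$ with $\diam B_j<t_K$ and $\sum f(\diam B_j)<\lambda$. If $t_{n+1}\leqslant\diam B_j<t_n$, then $B_j$ lies in an open ball of radius $t_n$, and $2^{-n}\leqslant2f(\diam B_j)$. Sets of diameter zero can be covered at an arbitrarily small total cost.

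\subsection*{Proof of Lemma~\ref{cut}}

Let $V_n$ be the union of the balls of radius $s_n$ from the covering, each enlarged twice, and let $\theta_n=\chi_{V_n}*\vartheta_{s_n}$. Then $0\leqslant\theta_n\leqslant1$, and $\theta_n=1$ on the original balls of radius $s_n$. Also $|\supp\theta_n|\lesssim N_ns_n^d$ and $|\partial^\tau\theta_n|\lesssim s_n^{-|\tau|}$ for $|\tau|\leqslant d$. Put
\[
\psi_n=\theta_n\prod_{j<n}(1-\theta_j).
\]
The sum $\sum\psi_n=1-\prod(1-\theta_n)$ has the required properties.

All factors of $\psi_n$ take values in $[0,1]$, so the Leibniz rule gives
\[
|\partial^\tau\psi_n|\lesssim\Big(\sum_{j\leqslant n}s_j^{-1}\Big)^{|\tau|}\lesssim s_n^{-|\tau|},\qquad|\tau|\leqslant d.
\]
By the Plancherel theorem, $\|(1+s_n|\xi|)^d\hat\psi_n\|_{L_2}\lesssim(N_ns_n^d)^{1/2}$. Since $\|(1+s_n|\xi|)^{-d}\|_{L_2}\asymp s_n^{-d/2}$, the Cauchy--Schwarz inequality yields $\|\hat\psi_n\|_{L_1}\lesssim\sqrt{N_n}$.

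\subsection*{Proof of Lemma~\ref{conv}}

By~\eqref{tails} and the monotonicity of $\varphi$, the terms with $s_nR\leqslant1$ contribute $O(\varphi(R))$. If $s_nR>1$, then $c_n\lesssim\varphi(1/s_n)\lesssim(s_nR)^{L-1}\varphi(R)$ by~\eqref{doubling}. These terms contribute at most a constant times
\[
\varphi(R)\sum_{s_nR>1}(s_nR)^{-1}\lesssim\varphi(R).
\]
This proves item~1.

For item~2, expand $F$ in its Fourier series:
\[
\widehat{\rho F}(\xi)-\hat\rho(\xi)=\sum_{m\neq0}\hat F(m)\hat\rho(\xi-m).
\]
By~\eqref{doubling}, $\varphi(|m|)\lesssim(1+|\xi-m|)^L\varphi(|\xi|)$. The sum $\sum_m(1+|\xi-m|)^L|\hat\rho(\xi-m)|$ is bounded uniformly in $\xi$, because $\hat\rho$ is a Schwartz function.

\section{The hypotheses and an open question}\label{last}

Theorem~\ref{point} has two hypotheses: the doubling of $\varphi$ and the bound~\eqref{power}. K\"orner~\cite{K2} showed that doubling cannot be replaced by monotonicity already in Theorem~\ref{IMK}. The second hypothesis cannot be dropped either.

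\begin{St}
Let $f(t)=(\log(e/t))^{-1/2}$ and $\varphi(R)=(\log(e+R))^{-1/4}$. Then $I(\varphi,f)=\infty$, but no compactly supported probability measure satisfies both $\Lambda_f(\supp\mu)=0$ and $|\hat\mu(\xi)|\lesssim\varphi(|\xi|)$.
\end{St}

\begin{proof}
The gauge is reduced, $t_n=\exp(1-4^n)$, and $2^n\varphi(1/t_n)^2\asymp1$. So $I(\varphi,f)=\infty$.

Suppose that $\mu$ exists. By Lemma~\ref{disc}, its support has a covering of type $(t_n,2^n)$ that uses only large $n$. For some such $n$, the union $U$ of the balls of radius $t_n$ satisfies $\mu(U)\geqslant n^{-2}$. Put $M=n^3$ and $R=t_n^{-1/2}$. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\leqslant l\leqslant(4M)^{2^n}$ such that $lRx_1$ is within $1/(4M)$ of an integer for the center $x$ of each of these balls. Since $n$ is large,
\[
lRt_n\leqslant(4n^3)^{2^n}t_n^{1/2}\leqslant\frac1{4M}.
\]
So $lRx_1$ is within $1/(2M)$ of an integer for all $x\in U$, and $\Phi_M(lRx_1)\geqslant4/\pi^2$ on $U$. Therefore
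\[
n^{-2}\lesssim\int\Phi_M(lRx_1)\,d\mu(x)=\sum_j\omega_M(j)\hat\mu(jlR,0,\dots,0)\lesssim\frac1M+\varphi(R)\lesssim n^{-3}+2^{-n/2}.
\]
This is false for large $n$.
\end{proof}

This phenomenon does not occur for the spaces $L_{p,q}$ with $p<\infty$, where Theorem~\ref{gauge} covers every gauge. We do not know the exact answer when the gauge and the majorant both decay more slowly than any power.

\begin{Que}
Which condition replaces $I(\varphi,f)=\infty$ in Theorem~\ref{point} when~\eqref{power} fails?
\end{Que}

Theorem~\ref{frost} gives no lower bound for $\mu(B_r(x))$. It therefore does not settle the problem of Mitsis~\cite{Mit} (see also~\cite[Problem~1.1]{FN}), which asks for an Ahlfors regular measure of dimension $\alpha$ with $|\hat\mu(\xi)|\lesssim|\xi|^{-\alpha/2}$.

\end{document}
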